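\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{Scaling limits for asymmetric trap models and $K$ processes by a time change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two scaling limit theorems of Bezerra, Fontes, Gava, Gayrard and Mathieu for asymmetric trap models and $K$ processes. The $K$ process is obtained from its own small time limit by an explicit change of time and space, and quenched convergence then follows from the strong law of large numbers.
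\end{abstract}

\section{Introduction}

The trap model on the complete graph was proposed by Bouchaud~\cite{B} as an example of {\em aging}. Its symmetric version was analysed by Bovier and Faggionato~\cite{BF} and by Fontes and Mathieu~\cite{FM}, who identified the $K$ process as its limit on the time scale of the deepest traps. Gayrard~\cite{G} found the limits of the clock process of the asymmetric version.

Bezerra, Fontes, Gava, Gayrard and Mathieu~\cite{BFGGM} proved two functional limit theorems for the depth of the currently visited trap. This note has two aims:
\begin{enumerate}
\item to construct all the processes in those theorems from one Poisson process, so that they are related by exact time changes;
\item to deduce both theorems, in their full generality, from this relation.
\end{enumerate}

We recall the setting briefly; details are in Section~\ref{sec:app}. Let $\tau_1,\ldots,\tau_n$ be iid positive random variables with tail index $\alpha\in(0,1)$, and let $a\in[0,1]$. The chain stays at $x$ for an exponential time of mean $\tau_x^{1-a}$, the {\em depth} of $x$, and then picks a site $y$ with probability proportional to $\tau_y^a$. Write $Z_n(t)$ for the depth at time $t$. The first theorem (Theorem~\ref{thm:large}) says that $Z_n$, rescaled, converges to the {\em asymmetric $K$ process} $Z$. The second (Theorem~\ref{thm:small}) says that if $a<\alpha$ then, in almost every environment, $\eps^{-1}Z_{\eps t}$ converges as $\eps\to0$ to a self similar process $\hat Z$. Both hold in the $J_1$ topology.

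The proofs in~\cite{BFGGM} have four stages: almost sure convergence of random Laplace exponents, a functional limit theorem for subordinators, Skorohod representation, and a continuity lemma proved by matching large jumps. At small times the first stage takes a discretization of the environment, large deviation bounds and the Borel--Cantelli lemma. At large times it takes estimates from~\cite{FIN}. The recent extension to trees by Fontes and Hern\'andez~\cite{FH} also goes through a continuity theorem for jump functions.

Our argument bypasses these stages. For $a<\alpha$ and a fixed environment, it realizes $Z$ so that
\begin{equation}\label{eq:idea}
Z_{A(t)}=h(\hat Z_t),\qquad A(t)=\int_0^t\frac{h(\hat Z_s)}{\hat Z_s}\,ds,
\end{equation}
where the function $h$ depends only on the environment. The strong law of large numbers gives $h(z)/z\to1$ as $z\to0$. Since $\hat Z$ is small at small times, $Z$ and $\hat Z$ then agree up to distortions of time and space by factors uniformly close to $1$, and this is $J_1$ convergence. For the finite model, the same time change reduces the question to $L^1$ convergence of functions of one real variable.

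The tools have precedents. Representing jumps through the inverse tail of a L\'evy measure goes back to Ferguson and Klass~\cite{FK}. Doing so for a L\'evy process and its stable limit simultaneously is the comonotonic coupling of~\cite{GKM}. Proving convergence by writing processes as time changes of a single one is the method of Stone~\cite{St}, used for one dimensional trap models in~\cite{FIN}. Our coupling of the finite environments is that of LePage, Woodroofe and Zinn~\cite{LWZ}. Coupled environments also appear in~\cite{G}, as does a counterpart of~(\ref{eq:rho}) below for the clock process. What we add is the exact time change between depth processes, and the proofs based on it.

Section~\ref{sec:tc} contains the construction and the time change. In Section~\ref{sec:app} we define the models and prove the large time limit (Subsection~\ref{ssec:large}) and, independently of it, the small time limit (Subsection~\ref{ssec:small}). Subsection~\ref{ssec:aging} recovers the limits of the three correlation functions considered in~\cite{BFGGM}.

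\section{A time change lemma for a class of trajectories in $D$}
\label{sec:tc}

We write $D$ for the c\`adl\`ag real functions on $[0,\infty)$, with the $J_1$ metric of~\cite[Chapter~3, Section~5]{EK}. This metric is bounded by the uniform distance, and $x_n\to x$ if and only if for each $M>0$ there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ with
\begin{equation}\label{eq:j1}
\sup_{t\le M}\big(|\lambda_n(t)-t|+|x_n(\lambda_n(t))-x(t)|\big)\to0 .
\end{equation}
Step functions are right continuous and have finitely many jumps in bounded intervals.

Let $\cP=\{(r_i,u_i,T_i)\}$ be a Poisson process on $(0,\infty)^3$ with intensity $dr\,du\,e^{-y}dy$. Almost surely the $r_i$ are distinct, so are the $u_i$, and for each $R$ only finitely many points have $r_i,u_i\le R$.

A {\em profile} is a nonincreasing function $f:(0,\infty)\to[0,\infty)$, not identically zero, with $\int_1^\infty f<\infty$. Given a profile, set
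\begin{equation}\label{eq:def}
\Gamma^f_r=\sum_{i:\,r_i\le r}f(u_i)T_i,\qquad
I^f_i=[\Gamma^f_{r_i-},\Gamma^f_{r_i}),\qquad
Z^f=\sum_i f(u_i)\one_{I^f_i}.
\end{equation}
The following properties hold almost surely. Each $\Gamma^f_r$ is finite, since finitely many of its terms have $u_i\le1$ and the sum of the others has mean $r\int_1^\infty f$. As a nonzero subordinator, $\Gamma^f$ is unbounded. The intervals $I^f_i$ with $r_i\le r$ are disjoint subsets of $[0,\Gamma^f_r)$ of total length $\Gamma^f_r$, so they cover it up to a Lebesgue null set. In particular $Z^f>0$ almost everywhere. Finally, the terms of $Z^f$ with $u_i\le m$ form a step function within uniform distance $f(m)$ of $Z^f$. Thus $Z^f$ is a uniform limit of step functions, and belongs to $D$.

Multiplying $f$ by $c$ multiplies all heights and lengths by $c$. The map $(r,u,y)\mapsto(r/b,bu,y)$ preserves the law of $\cP$ and the order of the $r_i$. Hence, for $b,c>0$,
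\begin{equation}\label{eq:scale}
g(u)=cf(bu)\quad\Longrightarrow\quad Z^g\eqd(cZ^f_{t/c})_{t\ge0}.
\end{equation}

\begin{lemma}\label{lem:tc}
Let $f,g$ be profiles such that $g$ vanishes wherever $f$ does, and put
\[
X=\sum_i g(u_i)\one_{I^f_i},\qquad A(t)=\int_0^t\frac{X_s}{Z^f_s}\,ds,\qquad \theta(t)=\inf\{s:A(s)>t\}.
\]
Then $Z^g=X\circ\theta$ almost surely. If $g>0$ everywhere, then almost surely $A$ is an increasing homeomorphism of $[0,\infty)$ and $Z^g\circ A=X$.
\end{lemma}

\begin{proof}
If $f(u_i)>0$, the integrand equals $g(u_i)/f(u_i)$ on $I^f_i$, so its integral over $I^f_i$ is $g(u_i)T_i$. If $f(u_i)=0$, the integral and $g(u_i)T_i$ are both zero. Summing over $i$ gives
\[
A(\Gamma^f_r)=\Gamma^g_r,\qquad A(\Gamma^f_{r-})=\Gamma^g_{r-},\qquad r>0.
\]
So $A$ is finite, continuous and unbounded, and $A(\theta(t))=t$. When $g(u_i)>0$, $A$ maps $I^f_i$ affinely onto $I^g_i$ with positive slope, so that $t\in I^g_i$ if and only if $\theta(t)\in I^f_i$. The other indices contribute neither to $Z^g$ nor to $X$. This proves the first claim. If $g>0$, the integrand is positive almost everywhere and $A$ is strictly increasing.
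\end{proof}

This lemma suffices for the small time limit. The finite models have profiles of bounded support, so $A$ may have flat pieces. For them we use the following consequence.

\begin{lemma}\label{lem:l1}
Let $f,f_n$ be profiles such that each $f_n$ vanishes wherever $f$ does. If $\int_0^\infty|f_n-f|\to0$, then $Z^{f_n}\to Z^f$ in probability in $D$.
\end{lemma}

\begin{proof}
By the subsequence criterion for convergence in probability, we may assume that $\sum_n\int|f_n-f|<\infty$. Let $X_n,A_n,\theta_n$ be given by Lemma~\ref{lem:tc} with $g=f_n$. For $t<\Gamma^f_R$,
\[
|X_n(t)-Z^f_t|+|A_n(t)-t|\le\sum_{i:\,r_i\le R}|f_n(u_i)-f(u_i)|\,(1+T_i).
\]
The right hand side has mean $2R\int|f_n-f|$, which is summable in $n$. So almost surely $X_n\to Z^f$ and $A_n\to\mathrm{id}$ locally uniformly. It follows that $\theta_n\to\mathrm{id}$ and
\[
Z^{f_n}-Z^f\circ\theta_n=(X_n-Z^f)\circ\theta_n\to0
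\]
locally uniformly.

It remains to see that $x\circ\theta_n\to x$ in $D$ for $x=Z^f$. This is a standard property of composition (cf.~\cite[Section~13.2]{W}), and we include the argument. By uniform approximation we may take $x$ to be a step function, with jump times $0<t_1<t_2<\cdots$. Composing with $\theta_n$ moves $t_j$ to $t^n_j=\inf\{t:\theta_n(t)\ge t_j\}$, and $t^n_j\to t_j$. So~(\ref{eq:j1}) holds if, for large $n$, we let $\lambda_n$ interpolate linearly between $(0,0)$ and the points $(t_j,t_j^n)$ with $t_j\le M$, and have slope $1$ afterwards.
\end{proof}

\begin{rmk}\label{rmk:support}
The condition on the zeros of $f$ cannot be dropped. If $f=\one_{(0,1)}$ and $f_n=f+n^{-1}\one_{[1,2)}$, $n\ge2$, then $Z^f_0=1$, while $Z^{f_n}_0=1/n$ with probability $1/2$. Yet $\sum_{r_i\le r}f_n(u_i)\to\sum_{r_i\le r}f(u_i)$ locally uniformly in $r$. So the continuity lemma~\cite[Lemma~2.1]{BFGGM} needs an additional hypothesis when the limiting jump times are discrete. This is the case $a>\alpha$ of Theorem~\ref{thm:large}, which the proof below covers.
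\end{rmk}

\section{Application to the trap model and the $K$ process}
\label{sec:app}

Fix $\alpha\in(0,1)$ and $a\in[0,1]$. Both models of~\cite{BFGGM} are instances of one construction. Let $w=(w_k)$ be a finite or summable sequence of positive numbers. Take independent Poisson counting processes $N^{(k)}$ of rates $w_k^a$ and, independently, iid mean $1$ exponential variables $T^{(k)}_j$. Let
\[
\Gamma(r)=\sum_k w_k^{1-a}\sum_{j=1}^{N^{(k)}_r}T^{(k)}_j .
\]
Set $Z[w]_t=w_k^{1-a}$ if $\Gamma(\sigma-)\le t<\Gamma(\sigma)$ for an event time $\sigma$ of $N^{(k)}$, and $Z[w]_t=0$ if there are no such $k$ and $\sigma$.

The depth process of the {\em trap model} is $Z_n=Z[\tau_1,\ldots,\tau_n]$. Here the $\tau_x$ are iid and positive, and $\PP(\tau_1>t)=L(t)t^{-\alpha}$ with $L$ slowly varying at infinity. The {\em $K$ process} is $Z=Z[\gamma]$, where the environment $\gamma$ lists the jumps on $[0,1]$ of a subordinator with L\'evy measure $\alpha x^{-1-\alpha}dx$.

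The law of $Z[w]$ does not depend on the order of the $w_k$, so we rank them in nonincreasing order. The map $x\mapsto x^{-\alpha}$ takes $\alpha x^{-1-\alpha}dx$ to Lebesgue measure. Therefore
\begin{equation}\label{eq:slln}
\gamma_k=E_k^{-1/\alpha}\sim k^{-1/\alpha}\quad\text{almost surely as }k\to\infty,
\end{equation}
where $E_1<E_2<\cdots$ are the points of a rate $1$ Poisson process, and we have used the strong law $E_k/k\to1$. We take $(E_k)$ independent of $\cP$.

To a ranked sequence $w$ we attach the profile
\begin{equation}\label{eq:fw}
f_w=\sum_k w_k^{1-a}\one_{[W_{k-1},W_k)},\qquad W_0=0,\quad W_k=w_1^a+\cdots+w_k^a .
\end{equation}
Its integral is $\sum_kw_k$. The $r_i$ with $u_i\in[W_{k-1},W_k)$ form a Poisson process of rate $w_k^a$ with iid exponential marks $T_i$, and these processes are independent as $k$ varies. Using them as $N^{(k)}$ and $T^{(k)}_j$, we find that
\begin{equation}\label{eq:rep}
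Z[w]\eqd Z^{f_w}.
\end{equation}

\subsection{Large time limit of $Z_n$}
\label{ssec:large}

For $s>1$ let $v(s)=\inf\{t\ge0:\PP(\tau_1>t)\le1/s\}$. For $n\ge2$ put
\[
c_n=1/v(n),\qquad Z^{(n)}_t=c_n^{1-a}Z_n(t/c_n^{1-a}).
\]

\begin{theorem}[{\cite[Theorem 3.1]{BFGGM}}]\label{thm:large}
For every $a\in[0,1]$, $Z^{(n)}$ converges in distribution to $Z$ in $(D,J_1)$ as $n\to\infty$, under the joint law of the environment and the dynamics.
\end{theorem}

We use two textbook facts about regular variation~\cite[Theorems~1.5.12 and~1.5.6]{BGT}. First, the positive nondecreasing function $v$ is regularly varying with index $1/\alpha$. Hence $v(s_n)/v(n)\to y^{1/\alpha}$ whenever $s_n/n\to y\in(0,\infty)$. Second, by Potter's bound, for $0<q<1/\alpha$ there is $s_0>1$ such that $v(s)/v(t)\le2(s/t)^q$ for $s_0\le s\le t$. Since $v(s)\le v(s_0)$ for $s<s_0$, this gives
\begin{equation}\label{eq:potter}
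v(s)/v(t)\le2s_0^q\,(s/t)^q\qquad\text{for }1<s\le t,\ t\ge s_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $V$ is uniform on $(0,1)$, then $v(1/V)\eqd\tau_1$. The order statistics of $n$ independent copies of $V$ have the law of $(E_k/E_{n+1})_{k\le n}$. So the ranked sequence $(c_n\tau_x)_{x\le n}$ is distributed as
\[
\gamma^n=(\gamma^n_k)_{k\le n},\qquad\gamma^n_k=v(E_{n+1}/E_k)/v(n).
\]
Since $f_{cw}(u)=c^{1-a}f_w(c^{-a}u)$, (\ref{eq:scale}) and~(\ref{eq:rep}) give $Z^{(n)}\eqd Z^{f_{\gamma^n}}$.

Fix a realization of $(E_k)$ with $E_k/k\to1$. Then $\gamma^n_k\to\gamma_k$ for each $k$. By~(\ref{eq:potter}), for large $n$ we have $\gamma^n_k\le2s_0^q\,\gamma_1^n(E_1/E_k)^q$ for all $k\le n$. Given $p>\alpha$, choose $q\in(1/p,1/\alpha)$. Dominated convergence yields
\begin{equation}\label{eq:sums}
\sum_{k\le n}(\gamma^n_k)^p\to\sum_k\gamma_k^p<\infty .
\end{equation}

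Let $f=f_\gamma$ and $f_n(u)=f_{\gamma^n}(b_nu)$, where
\[
b_n=1\quad\text{if }a\le\alpha,\qquad\quad
b_n=\frac{\sum_{k\le n}(\gamma^n_k)^a}{\sum_k\gamma_k^a}\quad\text{if }a>\alpha .
\]
In the first case $\sum_k\gamma_k^a=\infty$ and $f$ has no zeros. In the second, $f_n$ and $f$ both vanish exactly on $[\sum_k\gamma_k^a,\infty)$, and $b_n\to1$ by~(\ref{eq:sums}). In either case the height and the endpoints of the $k$-th step of $f_n$ converge to those of $f$, so $f_n\to f$ almost everywhere. Moreover $\int f_n=b_n^{-1}\sum_k\gamma^n_k\to\int f<\infty$, by~(\ref{eq:sums}) with $p=1$. Scheff\'e's lemma gives $\int|f_n-f|\to0$.

By Lemma~\ref{lem:l1}, $Z^{f_n}\to Z^f$ in probability, and by~(\ref{eq:scale}), $Z^{f_n}\eqd Z^{f_{\gamma^n}}$. Integrating over $(E_k)$ finishes the proof.
\end{proof}

\subsection{Small time limit of $Z$}
\label{ssec:small}

From now on $0\le a<\alpha$. Put $Z^{(\eps)}_t=\eps^{-1}Z_{\eps t}$ and
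\[
\ha=\frac{\alpha-a}{1-a},\qquad\beta=\frac{\alpha}{\alpha-a},\qquad
\hat f(u)=(\beta/u)^{1/\ha},\qquad\hat Z=Z^{\hat f}.
\]
As $0<\ha<1$, $\hat f$ is a profile. The substitution $u=\beta\lambda^{\ha}x^{a-\alpha}$ shows that $\hat S_r=\sum_{r_i\le r}\hat f(u_i)$ has Laplace exponent
\[
\int_0^\infty(1-e^{-\lambda\hat f(u)})\,du=\hat c\,\lambda^{\ha},\qquad
\hat c=\alpha\int_0^\infty\frac{1-e^{-x^{1-a}}}{x^{1+\alpha-a}}\,dx .
\]
Thus $\hat Z$ runs through the jump sizes of the $\ha$-stable subordinator $\hat S$ in order, and holds each for an independent exponential time with that size as its mean. This is the limit process of~\cite{BFGGM}, with the same constant $\hat c$.

\begin{theorem}[{\cite[Theorem 3.2]{BFGGM}}]\label{thm:small}
Let $0\le a<\alpha$. For almost every $\gamma$, the law of $Z^{(\eps)}$ given $\gamma$ converges weakly on $(D,J_1)$ to the law of $\hat Z$ as $\eps\to0$.
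\end{theorem}

\begin{proof}
By~(\ref{eq:slln}) we may fix $\gamma$ with $\gamma_k\sim k^{-1/\alpha}$. Let $f=f_\gamma$. Then
\[
W_k\sim\sum_{j\le k}j^{-a/\alpha}\sim\beta k^{1/\beta},
\]
so $f>0$ everywhere. For $u\in[W_{k-1},W_k)$ and $k\to\infty$ we have $u\sim\beta k^{1/\beta}$ and $f(u)^{\ha}=\gamma_k^{\alpha-a}\sim k^{-1/\beta}$. Hence $uf(u)^{\ha}\to\beta$, that is,
\begin{equation}\label{eq:rho}
\rho(u):=f(u)/\hat f(u)\to1\qquad\text{as }u\to\infty .
\end{equation}
By~(\ref{eq:rep}) and~(\ref{eq:scale}), $Z^{(\eps)}\eqd Z^{f_\eps}$, where
\[
f_\eps(u)=\eps^{-1}f(\eps^{-\ha}u)=\rho(\eps^{-\ha}u)\,\hat f(u).
\]

Let $\eps\to0$ along any sequence. Lemma~\ref{lem:tc}, applied to $\hat f$ and $g=f_\eps$, provides homeomorphisms $A_\eps$ with $Z^{f_\eps}\circ A_\eps=X_\eps$. Given $M$, choose $R$ with $\Gamma^{\hat f}_R>M$, and let $u_*=\min\{u_i:r_i\le R\}>0$. By~(\ref{eq:rho}),
\[
\eta_\eps:=\sup\{|\rho(u)-1|:u\ge\eps^{-\ha}u_*\}\to0 .
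\]
On $[0,M]$ we have $|X_\eps-\hat Z|\le\eta_\eps\hat Z$ and $\hat Z\le\hat f(u_*)$. So for $t\le M$,
\[
|A_\eps(t)-t|\le\eta_\eps M,\qquad
|Z^{f_\eps}_{A_\eps(t)}-\hat Z_t|\le\eta_\eps\hat f(u_*).
\]
By~(\ref{eq:j1}), $Z^{f_\eps}\to\hat Z$ almost surely.
\end{proof}

\begin{rmk}
The proof applies to every ranked environment with $\gamma_k\sim k^{-1/\alpha}$. Integrating over $\gamma$ gives convergence under the joint law of the environment and the dynamics. Formula~(\ref{eq:idea}) is Lemma~\ref{lem:tc} for $\hat f$ and $g=f_\gamma$, with $h(z)=f_\gamma(\beta z^{-\ha})$ and $h(0)=0$.
\end{rmk}

\subsection{Aging of $Z$}
\label{ssec:aging}

The coupling also gives the limits of the three two-time correlation functions in~\cite[Subsection~3.3]{BFGGM}. This is useful for the first of them, whose indicator is not $J_1$ continuous, as pointed out in~\cite{FH}. For $t,s>0$ consider the following sets of paths $x\in D$:
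\begin{gather*}
B_1=\{x\text{ has no jump in }[t,t+s]\},\qquad B_2=\{x(t)=x(t+s)\},\\
B_3=\Big\{\sup_{[0,t]}x<\sup_{[0,t+s]}x\Big\}.
\end{gather*}

\begin{cor}
Let $0\le a<\alpha$. For almost every $\gamma$, all $t,s>0$ and $\ell=1,2,3$,
\[
\lim_{\eps\to0}\PP(Z^{(\eps)}\in B_\ell\mid\gamma)=\PP(\hat Z\in B_\ell).
\]
The limits depend only on $s/t$, and the first two are equal.
\end{cor}

\begin{proof}
Let $O$ be the union of the interiors of the $I^{\hat f}_i$. Since $c\hat f(c^{\ha}u)=\hat f(u)$, the change of variables behind~(\ref{eq:scale}) shows that $\hat Z$ is self similar of index $1$, and that $cO\eqd O$ for all $c>0$. The first fact gives the dependence on $s/t$. As the complement of $O$ is Lebesgue null, the second fact and Fubini's theorem show that each fixed positive time lies in $O$ almost surely.

So almost surely $t$ and $t+s$ are interior to some $I^{\hat f}_i$ and $I^{\hat f}_j$, respectively. Since $A_\eps\to\mathrm{id}$, for small $\eps$ they are also interior to $I^{f_\eps}_i$ and $I^{f_\eps}_j$. Let $m_i=\min\{u_l:r_l\le r_i\}$. For $g=\hat f$ or $g=f_\eps$, the values of $Z^g$ at the two times are then $g(u_i),g(u_j)$, and its running suprema are $g(m_i),g(m_j)$.

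Now $f_\eps\to\hat f$ pointwise, and $\hat f$ is strictly decreasing. So for $g=\hat f$, and for $g=f_\eps$ with $\eps$ small, $Z^g\in B_3$ exactly when $m_j<m_i$, and $Z^g\in B_2$ exactly when $i=j$. The condition $i=j$ also describes $B_1$, because a path with countably many values is constant on any interval where it has no jump. Bounded convergence completes the proof.
\end{proof}

\end{document}
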